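\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}

\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathfrak{u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Convolution of polynomial series in quasi-linear time]{Volterra-Type Convolution of Polynomial Series in Quasi-Linear Time}
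\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Chebyshev, Legendre or Jacobi series of degree $N$ can be convolved to accuracy $\eps$ in $O(N\log(N/\eps))$ operations, with rounding errors amplified by at most a fixed power of $N$. For Legendre series we give an exact discrete convolution theorem, based on a unitary transform built from Lommel polynomials. This transform gives the spectral matrix of every convolution kernel off-diagonal blocks of logarithmic numerical rank. The associated Volterra and Fredholm systems are also solved in quasi-linear time.
\end{abstract}

\maketitle

\section{Introduction}

The Volterra-type convolution of two functions on $[0,1]$ is
\begin{equation}\label{conv}
h(x)=(f*g)(x)=\int_0^x f(x-t)g(t)\md t,\qquad x\in[0,1].
\end{equation}
It is the basic operation in renewal theory, in equations with memory and in the Dyson equation of many-body physics \cite{DZGS}. Any two intervals of equal length, including the interval $[-1,1]$ used in \cite{LX,XL}, reduce to \eqref{conv} by affine maps.

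A spectral method stores $f$ and $g$ as series
\begin{equation}\label{series}
f(x)=\sum_{k=0}^N a_kP_k^{(\alpha,\beta)}(2x-1),\qquad g(x)=\sum_{k=0}^N b_kP_k^{(\alpha,\beta)}(2x-1)
\end{equation}
of Jacobi polynomials, usually those of Chebyshev or Legendre. Then $h$ is a series of degree at most $2N+1$ with coefficient vector $\uc=R\ub$, where the \emph{convolution matrix} $R$ depends linearly on $\ua$. Chebyshev series can be multiplied, differentiated, integrated and sampled in $O(N\log N)$ operations or fewer. Convolution has been the exception.

Hale and Townsend \cite{HT} computed $\uc$ in $O(N^2)$ operations in the Legendre case, and Xu and Loureiro \cite{XL} did so for all Jacobi families. Loureiro and Xu \cite{LX} found explicit formulas for the convolution of two basis polynomials. They closed by asking whether $R$ or its subblocks have low numerical rank, and whether fast convolution algorithms might follow. The solvers for integral equations in \cite{CX,GO,Hale} use matrices whose bandwidth is the degree of the kernel. They cost $O(N)$ for a fixed kernel degree, but $O(N^3)$ when that degree is comparable with $N$.

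The known fast methods do not cover this problem. The algorithm of \cite{XAW} works with Fourier extensions, whose resolution is uniform, whereas \eqref{series} can oscillate on the scale $N^{-2}$ near the endpoints. The algorithm of \cite{Hack} for piecewise polynomials is fast in the number of cells but not in the degree. In exact arithmetic one can convert to monomials in quasi-linear time \cite{BSS}, after which \eqref{conv} is a scaled polynomial product. That conversion is exponentially ill-conditioned, so it needs of the order of $N$ digits and its bit cost is again at least quadratic. We know of no earlier algorithm with subquadratic bit cost.

In this paper, we answer both questions of \cite{LX}. The main result, Theorem \ref{thm:main}, computes $\uc$ to accuracy $\eps$ in
\[
O(N\log(N/\eps))
\]
arithmetic operations on numbers of $\log_2(1/\eps)+O(\log N)$ bits, for every Jacobi family and all $\ua$ and $\ub$. A precomputation, independent of $f$ and $g$, takes $N\log^{O(1)}(N/\eps)$ bit operations. To obtain the algorithm we test \eqref{conv} against a third polynomial, which gives an integral over a triangle, and cut off the three corners. On the remaining hexagon, $O(N)$ Fourier modes suffice. Each corner is the original problem again, with less than a third of the degree.

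The answer to the question on rank depends on the basis. In the Legendre basis, an off-diagonal block of an $n\times n$ convolution matrix can have numerical rank proportional to $n$. After one unitary change of basis, independent of the kernel, all such ranks are $O(\log n\log(1/\eps))$. We also solve the $n\times n$ spectral discretization of a Volterra or Fredholm convolution equation in $O(n\log^3(n\kappa/\eps))$ operations, where $\kappa$ bounds the norm of the inverse. No smoothness of the kernel is required.

Section \ref{sec:leg} constructs the unitary transform and proves an exact convolution theorem for Legendre series. This is the base case of the fast algorithm, which is given in Section \ref{sec:fast} together with its extensions to boxes and to intervals of different lengths. Section \ref{sec:mat} treats ranks and linear systems, and Section \ref{sec:close} discusses what remains to be done.

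\section{Convolution of two Legendre series}\label{sec:leg}

Let $\Pi_n$ be the space of polynomials of degree at most $n$. We write $\|\cdot\|$ for the $L^2(0,1)$, Euclidean and spectral norms, $\|\cdot\|_\infty$ for the maximum norm on $[0,1]$, and $\circ$ for the entrywise product of vectors. The orthonormal Legendre polynomials are $\phi_k(x)=\sqrt{2k+1}\,P_k(2x-1)$. Since $\|\phi_k'\|^2=2k(k+1)(2k+1)$, summing over $k\le n$ gives
\begin{equation}\label{markov}
\|y'\|\le (n+1)^2\|y\|,\qquad y\in\Pi_n .
\end{equation}

Let $(Jf)(x)=\int_0^xf$, and let $E$ be the orthogonal projection onto the constants. Then $J+J^*=E$, and $J$ is tridiagonal:
\begin{equation}\label{J}
J\phi_0=\tfrac12\phi_0+\xi_1\phi_1,\qquad J\phi_k=\xi_{k+1}\phi_{k+1}-\xi_k\phi_{k-1}\quad(k\ge1),\qquad \xi_k=\frac1{2\sqrt{4k^2-1}} .
\end{equation}

We write $f\star g$ for the convolution on $\mathbb R$ of functions extended by zero, and combine its two halves into
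\[
(f\circledast g)(x)=(f\star g)(x)+i\,(f\star g)(x+1),\qquad x\in[0,1].
\]
This is a continuous version of the right-angle convolution \cite{CF}. For real $f$ and $g$, its real part is $f*g$. We have $1\circledast f=(1+i)Hf$, where
\begin{equation}\label{H}
H=\frac{J+iJ^*}{1+i}=-iJ+\frac{1+i}2E
\end{equation}
is self-adjoint. By \eqref{J}, in the basis $(-i)^k\phi_k$ the operator $H$ is the Jacobi matrix with diagonal $(\frac12,0,0,\dots)$ and off-diagonal $(\xi_1,\xi_2,\dots)$. Its orthonormal polynomials are $q_k=\sqrt{2k+1}\,u_k$, where
\begin{equation}\label{lommel}
u_{k+1}(\lambda)=2(2k+1)\lambda\,u_k(\lambda)-u_{k-1}(\lambda),\qquad u_{-1}=u_0=1 .
\end{equation}
This is the recurrence of the modified Lommel polynomials of order $1/2$ \cite[\S6.5]{Ismail}, with a different initial value. We have $\phi_k=i^kq_k(H)1$, and therefore
\begin{equation}\label{hat}
f=\widehat f(H)1,\qquad\text{where}\quad f=\sum_k a_k\phi_k\quad\text{and}\quad \widehat f(\lambda)=\sum_k i^ka_kq_k(\lambda).
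\end{equation}

\begin{lemma}\label{lem:mult}
For all polynomials $f$ and $g$, we have $\widehat{f\circledast g}(\lambda)=(1+i)\lambda\,\widehat f(\lambda)\,\widehat g(\lambda)$.
\end{lemma}

\begin{proof}
Let $\Omega=\frac\pi2+2\pi\mathbb Z$ and $\chi_\omega(f)=\int_0^1f(x)e^{i\omega x}\md x$ for $\omega\in\Omega$. Since $e^{i\omega}=i$,
\begin{equation}\label{chi}
\chi_\omega(f\circledast g)=\int_0^2(f\star g)(x)e^{i\omega x}\md x=\chi_\omega(f)\chi_\omega(g).
\end{equation}
As $\chi_\omega(1)=(1+i)/\omega$, it follows that $\chi_\omega(Hf)=\chi_\omega(f)/\omega$. By \eqref{hat},
\begin{equation}\label{chihat}
\chi_\omega(f)=(1+i)\,\omega^{-1}\widehat f(1/\omega).
\end{equation}
Thus the asserted polynomial identity holds at the infinitely many points $\lambda=1/\omega$.
\end{proof}

Let $H_n$ be the compression of $H$ to $\Pi_{n-1}$. Its eigenvalues $\lambda_1<\dots<\lambda_n$ are the zeros of $q_n$. Let $\varpi_j=\big(\sum_{k<n}q_k(\lambda_j)^2\big)^{-1}$ be the Gauss weights, and define the \emph{discrete Lommel transform} by
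\[
U=\big(\sqrt{\varpi_j}\;i^kq_k(\lambda_j)\big)_{1\le j\le n,\ 0\le k<n}.
\]
By Gauss quadrature $U$ is unitary, and in Legendre coordinates $UH_nU^*=\Lambda=\diag(\lambda_j)$.

\begin{lemma}\label{lem:gap}
The nodes and weights satisfy
\[
\varpi_j\ge2\lambda_j^2,\qquad \varpi_j\ge 2(n+1)^{-4},\qquad \lambda_{j+1}-\lambda_j\ge2(n+1)^{-4}.
\]
\end{lemma}

\begin{proof}
Let $v\in\Pi_{n-1}$ with $\|v\|=1$, and let $\lambda\in\mathbb R$. Put $y=Hv$ and $r=H_nv-\lambda v$, so that $y=\lambda v+r+c\phi_n$ for some $c\in\mathbb C$. By \eqref{H}, $y'=-iv$ and $|y(0)|^2=|y(1)|^2=\frac12|\int_0^1 v|^2$. Integration by parts gives
\[
\frac12\Big|\int_0^1v\Big|^2-\|y\|^2=2\re\int_0^1(x-\tfrac12)\,y'\,(\lambda\bar v+\bar r+\bar c\phi_n)\md x .
\]
The first term on the right vanishes, since $y'\bar v$ is imaginary. The second is at least $-\|r\|$. The third equals $2n|c|^2$, since $(x-\frac12)y'-nc\phi_n\in\Pi_{n-1}$. Together with \eqref{markov}, this yields
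\begin{equation}\label{virial}
(n+1)^{-4}\le\|Hv\|^2\le\frac12\Big|\int_0^1v\Big|^2+\|H_nv-\lambda v\| .
\end{equation}
If $v$ is the $j$-th eigenvector and $\lambda=\lambda_j$, the right-hand side is $\varpi_j/2$, while $\|Hv\|\ge|\lambda_j|$. This proves the first two bounds. For the third, choose $v$ with mean zero in the span of the $j$-th and $(j+1)$-th eigenvectors, and let $\lambda=(\lambda_j+\lambda_{j+1})/2$. The right-hand side of \eqref{virial} is then $(\lambda_{j+1}-\lambda_j)/2$.
\end{proof}

The two lemmas show that $U$ plays the same role for Legendre series as the discrete Fourier transform does for sequences.

\begin{theorem}\label{thm:exact}
Let $f$ and $g$ be real polynomials with $\deg f+\deg g+2\le n$. Let $\ua,\ub,\uc,\uc'\in\mathbb R^n$ be the coefficients of $f$, $g$, $f*g$ and $(f\star g)(\cdot+1)$ in the basis $\phi_k$. Then
\begin{equation}\label{exact}
\uc+i\uc'=U^*D\,(U\ua\circ U\ub),\qquad D=\diag\big((1+i)\lambda_j/\sqrt{\varpi_j}\big),
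\end{equation}
where $U$ is unitary and $\|D\|\le1$.
\end{theorem}

\begin{proof}
We have $(U\ua)_j=\sqrt{\varpi_j}\,\widehat f(\lambda_j)$, and likewise for $g$ and for $f\circledast g\in\Pi_{n-1}$. So \eqref{exact} is Lemma \ref{lem:mult} evaluated at the nodes. Lemma \ref{lem:gap} gives $\|D\|\le1$.
\end{proof}

By bilinearity, the formula
\begin{equation}\label{exactC}
\uc=\tfrac12U^*D\,(U\ua\circ U\ub)+\tfrac12U^T\bar D\,(\bar U\ua\circ\bar U\ub)
\end{equation}
holds for complex $f$ and $g$ as well.

\begin{remark}
By \eqref{chihat} and Parseval's identity, the $q_k$ are orthonormal for $\nu=\sum_{\omega\in\Omega}2\omega^{-2}\delta_{1/\omega}$. Lemma \ref{lem:mult} then gives
\[
\int_0^1(\phi_m*\phi_l)\,\phi_j\md x=(-1)^{s(s+1)/2}\int\lambda\, q_mq_lq_j\md\nu,\qquad s=m+l-j .
\]
So the Legendre coefficients of \cite{LX} are, up to normalization, linearization coefficients for the $q_k$, which explains their symmetry and their regions of zeros. This is a discrete counterpart of the integral of three Bessel functions in \cite{HT}.
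\end{remark}

\begin{remark}
Since $U$ diagonalizes a tridiagonal matrix with polynomially separated eigenvalues, it can be applied in quasi-linear time by the general method in \cite{Tyg}. The operation count stated there is $O(n\log n\log^3(1/\eps))$. The next section removes the extra logarithms and includes a proof of stability.
\end{remark}

\section{Fast convolution of Jacobi series}\label{sec:fast}

The parameters $\alpha,\beta>-1$ are fixed, and implied constants may depend on them. When counting bit operations we take them to be rational. Rescaling the basis polynomials by factors between $N^{-O(1)}$ and $N^{O(1)}$ affects nothing below, so the usual Chebyshev, Gegenbauer and orthonormal normalizations are covered.

\subsection{Fast linear maps}

We need some standard fast transforms in a form that permits transposition and controls rounding errors. A \emph{linear circuit} is a directed acyclic graph with complex weights on its edges and with marked input and output nodes. Every node other than an input holds the weighted sum of its predecessors. The \emph{size} is the number of nodes and edges. The \emph{transfer} from one node to another is the sum, over all paths between them, of the product of the weights. The \emph{growth} is the largest of $1$ and the moduli of all weights and transfers. Reversing the edges gives a circuit for the transposed matrix, with the same size and growth.

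\begin{lemma}\label{lem:round}
Let a circuit of size $s$ and growth $\mathcal G$ be run on inputs of modulus at most $1$, in floating point arithmetic with unit roundoff $\ur$ and with weights accurate to $\mathcal G\ur$. If $s^3\mathcal G^2\ur$ is below a small absolute constant, each output has error $O(s^4\mathcal G^3\ur)$.
\end{lemma}

\begin{proof}
Let $X$ be the largest modulus of a computed value. Each node commits a local error $O(s^2\mathcal GX\ur)$, and this reaches any other node multiplied by a transfer. So all errors are $O(s^3\mathcal G^2X\ur)$. The exact values are at most $s\mathcal G$, whence $X\le2s\mathcal G$.
\end{proof}

We call a family of matrices with $O(n)$ rows and columns \emph{fast} if, for every integer $p\ge\log_2n$, the matrix is within $2^{-p}$ of the matrix of a circuit of size $O(np)$ and growth $n^{O(1)}$. We also require that the circuit can be constructed, with weights to $O(p)$ bits, in $np^{O(1)}$ bit operations.

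For $p>n$ the dense matrix is such a circuit in every case below, so we may assume $p=O(n)$. Factors $n^{O(1)}$ in an error bound are removed by replacing $p$ with a multiple of $p$. Hence transposes of fast matrices are fast, and so are sums and products of a bounded number of them. For the same reason, polynomials may be measured in $\|\cdot\|_\infty$ or by their Chebyshev coefficients.

The next two lemmas are versions of the nonuniform FFT \cite{DR} and of the multipole method for a change of basis \cite{AR,Kei}. We include proofs because we need the bound on the growth.

\begin{lemma}\label{lem:nufft}
For any $O(n)$ given real points $\theta_k$ and any $1\le m=O(n)$, the matrix $(e^{ij\theta_k})_{k,\,|j|\le m}$ is fast.
\end{lemma}

\begin{proof}
Let $M$ be the power of two in $[4m,8m)$, and let $F(z)=\sum_{|j|\le m}c_je^{2\pi ijz/M}$ with $\sum|c_j|\le1$. Then $|F(z)|\le e^{\pi|\im z|/2}$. The radix-two FFT, a circuit of growth $1$, gives $F$ at the integers. For real $x$ with nearest integer $l_0$, we use the sinc-Gauss formula (see \cite{TSM})
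\[
F(x)=\sum_{|l-l_0|\le r}F(l)\,\frac{\sin\pi(x-l)}{\pi(x-l)}\,e^{-\pi(x-l)^2/(4r)}+O(e^{-\pi r/4}).
\]
To verify it, integrate $F(z)e^{-\pi(z-x)^2/(4r)}\sin(\pi x)/((z-x)\sin\pi z)$ around the rectangle with sides $\re z=l_0\pm(r+\frac12)$ and $\im z=\pm r$, where it is $O(r^{-1}e^{-\pi r/4})$. Taking $r=O(p)$ and $x=M\theta_k/(2\pi)$ adds one layer of $O(np)$ edges, with weights of modulus at most $1$.
\end{proof}

\begin{lemma}\label{lem:jac}
The change of basis in $\Pi_n$ between two fixed Jacobi families is fast.
\end{lemma}

\begin{proof}
By reflection and composition, it suffices to change the first parameter. By \cite[Eq.~(18.18.14)]{DLMF}, the coefficient of $P_l^{(\alpha,\beta)}$ in $P_k^{(\gamma,\beta)}$ is
\[
\frac{(2l+\alpha+\beta+1)\Gamma(l+\alpha+\beta+1)}{\Gamma(l+\beta+1)}\cdot
\frac{\Gamma(k+\beta+1)}{\Gamma(k+\beta+\gamma+1)}\cdot
\frac{(\gamma-\alpha)_{k-l}\,\Gamma(k+l+\beta+\gamma+1)}{(k-l)!\,\Gamma(k+l+\alpha+\beta+2)}
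\]
for $l\le k$, interpreted by continuity when $l=0$. All entries are $n^{O(1)}$ in modulus. For $k-l>|\gamma-\alpha|$, they equal $\Theta(l,k)$ times row and column factors of modulus at most $n^{O(1)}$, where
\[
\Theta(x,y)=\frac{\Gamma(y-x+\gamma-\alpha)\,\Gamma(y+x+\beta+\gamma+1)}{\Gamma(y-x+1)\,\Gamma(y+x+\alpha+\beta+2)} .
\]

Let $s$ be a large multiple of $p$, and cover the indices by a dyadic tree of intervals with leaves of length $s$. The $O(ns)$ entries whose indices lie in equal or adjacent leaves are applied directly. Every other pair $l<k$ lies in exactly one of $O(n/s)$ squares $I\times I'$, where $I$ and $I'$ are nonadjacent intervals of equal length $d\ge s$ with adjacent parents.

On the discs of radius $3d/4$ about the midpoints of $I$ and $I'$, we have $\re(y\pm x)\ge d/2$. By Stirling's formula, $\Theta$ is analytic and at most $n^{O(1)}$ there. The discs contain the Bernstein ellipses with parameter $2$. Hence interpolation at $s$ Chebyshev points $x_{I,a}$ in each variable, with Lagrange polynomials $\ell_{I,a}$, gives
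\[
\Theta(x,y)=\sum_{a,b=1}^s\ell_{I,a}(x)\,\Theta(x_{I,a},x_{I',b})\,\ell_{I',b}(y)+O(n^{O(1)}2^{-s})\qquad\text{on }I\times I'.
\]
If $I''$ is a child of $I'$, then $\ell_{I',b}=\sum_a\ell_{I',b}(x_{I'',a})\,\ell_{I'',a}$ exactly. So, for an input vector $v$, the sums $\sum_{k\in I'}\ell_{I',b}(k)v_k$ are obtained by an upward pass with $O(s^2)$ edges per interval. We then apply the $s\times s$ samples of $\Theta$ for each square, followed by the transpose of the upward pass. The total size is $O(ns)$.

Every transfer within a pass is a value of some $\ell_{I,a}$ on $I$, and so is $O(\log s)$. The growth is therefore $n^{O(1)}$. Each weight is an explicit expression in elementary and Gamma functions and costs $p^{O(1)}$ bit operations.
\end{proof}

\begin{lemma}\label{lem:ops}
The following operations on the Jacobi coefficients of $f\in\Pi_n$ are fast: evaluation at $O(n)$ points of $[0,1]$; re-expansion on a subinterval $I\subset[0,1]$; and computation of $\int_If(t)e^{-i\pi jt}\md t$ for $|j|\le m=O(n)$.
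\end{lemma}

\begin{proof}
By Lemma \ref{lem:jac} we may use Chebyshev coefficients. Evaluation is then Lemma \ref{lem:nufft}. Interpolation at Chebyshev points is a diagonally scaled transpose of evaluation, and this gives re-expansion.

For the integrals, let $k=\max(18m,p)$. On $[0,1]$, the function $e^{-i\pi jt}$ is within $(\pi m)^k/k!\le2^{-k}$ of its Taylor polynomial of degree $k-1$. Fej\'er's rule with $n+k$ Chebyshev nodes on $I$ has positive weights, so its error is at most $2^{1-k}\|f\|_\infty$. Its weights are precomputed by one transposed interpolation. The quadrature sums consist of an evaluation, a diagonal scaling and a transposed matrix of Lemma \ref{lem:nufft}.
\end{proof}

\subsection{A decomposition of the convolution integral}

Consider the symmetric trilinear form
\begin{equation}\label{tau}
\tau(f,g,w)=\int_0^1(f*g)(x)\,w(1-x)\md x=\iint_\Delta f(t_1)g(t_2)w(t_3)\md t_1\md t_2,
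\end{equation}
where $\Delta$ is the triangle $t_1,t_2,t_3\ge0$, $t_1+t_2+t_3=1$. Fix $\delta=1/64$, and write
\[
f_0(x)=f(\delta x),\qquad f_1(x)=f(1-\delta+\delta x),\qquad f^\flat=f\cdot\mathbf 1_{[0,1-\delta]} .
\]
The three corners $\{t_k>1-\delta\}$ of $\Delta$ are disjoint. The third is parametrized by $(\delta s_1,\delta s_2,1-\delta+\delta s_3)$ with $s\in\Delta$, and the others likewise. The integral over the remaining hexagon is $(f^\flat\star g^\flat\star w^\flat)(1)$. Hence
\begin{equation}\label{split}
\tau(f,g,w)=(f^\flat\star g^\flat\star w^\flat)(1)+\delta^2\big[\tau(f_1,g_0,w_0)+\tau(f_0,g_1,w_0)+\tau(f_0,g_0,w_1)\big].
\end{equation}
We first show that the degree drops in the corners.

\begin{lemma}\label{lem:drop}
Let $p\ge1$, $n\ge30p$ and $f\in\Pi_n$. Then $f_0$ and $f_1$ differ on $[0,1]$ from their Chebyshev truncations of degree $n'=\lfloor3n/10\rfloor$ by at most $2^{-p}\|f\|_\infty$.
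\end{lemma}

\begin{proof}
By reflection it suffices to treat $f_0$. Let $\|f\|_\infty=1$. The disc $|z|\le r$ lies inside the ellipse $|z|+|z-1|=1+2r$, whose Bernstein parameter $e^s$ satisfies $\cosh s=1+2r$. Thus $s\le2\sqrt r$, and Bernstein's inequality gives $|f(z)|\le e^{2n\sqrt{|z|}}$.

On the Bernstein ellipse of $[0,1]$ with parameter $4$ we have $|x|\le25/16$, so $|f_0(x)|\le e^{5n/16}\le4^{n/4}$. For a function bounded by $M$ inside the ellipse with parameter $\rho$, the truncation error is at most $2M\rho^{-n'}/(\rho-1)$ \cite[Theorem 8.2]{Tre}. Here this is less than $4^{n/4-n'}\le4^{1-n/20}\le2^{-p}$.
\end{proof}

The factors in the hexagon term are discontinuous, and their Fourier series converge slowly. Their convolution, however, is a single polynomial on a fixed neighbourhood of the point $1$. Its value there can be recovered by Euler summation, a classical remedy for the Gibbs phenomenon \cite{Boyd}. We need an estimate that is uniform in the degree. Put
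\[
F_j(f)=\int_0^{1-\delta}f(t)e^{-i\pi jt}\md t .
\]

\begin{lemma}\label{lem:hex}
There is an absolute integer constant $C_0$ with the following property. For integers $n,p\ge1$, let $m=12n+8$, $r=C_0p$ and
\[
\vartheta_j=2^{-r}\sum_{k=\max(0,|j|-m)}^r\binom rk .
\]
Then, for all $f,g,w\in\Pi_n$,
\[
\Big|(f^\flat\star g^\flat\star w^\flat)(1)-\frac12\sum_{|j|\le m+r}(-1)^j\vartheta_jF_j(f)F_j(g)F_j(w)\Big|\le2^{-p}\|f\|_\infty\|g\|_\infty\|w\|_\infty .
\]
\end{lemma}

\begin{proof}
Let the three norms be $1$, and let $\Phi=f^\flat\star g^\flat\star w^\flat$. Then $|\Phi|\le1$, and $\Phi$ is supported in $[0,3-3\delta]$. Each factor is a difference of two polynomials restricted to $[0,\infty)$ and $[1-\delta,\infty)$. So $\Phi$ is a piecewise polynomial of degree at most $3n+2$, with breakpoints at the multiples of $1-\delta$.

Let $Q(\theta)$ be the polynomial that equals $\Phi(1+\theta/\pi)$ on $[\theta_-,\theta_+]=[-\pi\delta,\pi(1-2\delta)]$, and put $a=\pi\delta/2$. The Green function of the complement of this interval has gradient of modulus $|(\theta-\theta_-)(\theta-\theta_+)|^{-1/2}$, which is less than $4$ for $|\theta|\le a$. Bernstein's inequality gives
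\begin{equation}\label{Qbound}
|Q(\theta)|\le e^{4(3n+2)|\im\theta|}=e^{m|\im\theta|},\qquad|\theta|\le a .
\end{equation}
The even part $Q_e$ of $Q$ satisfies the same bound.

The $2\pi$-periodic function $\Psi(\theta)=\sum_{l\in\mathbb Z}\Phi(1+2l+\theta/\pi)$ is bounded by $2$ and equals $Q$ on $[-a,a]$. Its $j$-th Fourier coefficient is $\frac12(-1)^jF_j(f)F_j(g)F_j(w)$. So the approximation $S$ in the statement is the binomially weighted mean of the partial Fourier sums of $\Psi$ at $0$, of orders $m,\dots,m+r$. Summing the Dirichlet kernels gives
\[
S=\frac1{2\pi}\int_{-\pi}^\pi\Psi(\theta)\frac{G(\theta)-G(-\theta)}{2i\sin(\theta/2)}\md\theta,\qquad G(\theta)=e^{i(m+1/2)\theta}\Big(\frac{1+e^{i\theta}}2\Big)^r .
\]
The range $a\le|\theta|\le\pi$ contributes $O(\cos^r(a/2))$. By symmetry and the residue theorem, the range $|\theta|\le a$ contributes
\[
\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-a}^a\frac{Q_e(\theta)G(\theta)}{\sin(\theta/2)}\md\theta=Q(0)-\frac1{2\pi i}\int_{\mathcal C}\frac{Q_e(\theta)G(\theta)}{\sin(\theta/2)}\md\theta,
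\]
where $\mathcal C$ is the upper semicircle from $a$ to $-a$. On $\mathcal C$ we have $|e^{i\theta}|\le1$ and $e^{i\theta}\ne1$. Hence $|1+e^{i\theta}|/2\le\varrho$ there, for an absolute constant $\varrho\in[\cos(a/2),1)$. By \eqref{Qbound}, $|Q_eG|\le\varrho^r$ on $\mathcal C$. Thus $S=\Phi(1)+O(\varrho^r)$ with an absolute implied constant, and a large enough $C_0$ gives the claim.
\end{proof}

\subsection{The algorithm}

Iterating \eqref{split} gives the main result.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<\eps\le1/2$ and $p=\lceil\log_2(N/\eps)\rceil$. There are matrices $B_1,B_2,B_3$ with $O(N)$ rows such that, for all series \eqref{series}, the Jacobi coefficients $\uc$ of $f*g$ satisfy
\begin{equation}\label{factor}
\big\|\uc-B_3^T(B_1\ua\circ B_2\ub)\big\|\le\eps\,\|\ua\|\,\|\ub\| .
\end{equation}
They are given by circuits of size $O(Np)$ and growth $N^{O(1)}$, which can be constructed in $Np^{O(1)}$ bit operations. Thus the convolution takes $O(N\log(N/\eps))$ arithmetic operations.

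Moreover, there is a constant $C=C(\alpha,\beta)$ such that, in floating point arithmetic with unit roundoff $\ur\le N^{-C}$ and weights rounded to working precision, the total error is at most $(\eps+N^C\ur)\|\ua\|\|\ub\|$.
\end{theorem}

\begin{proof}
We replace $p$ by a sufficiently large fixed multiple of itself. Let $n_0=2N+1$, and let $n_{l+1}=\lfloor3n_l/10\rfloor$ as long as $n_l\ge30p$. For Chebyshev series $f,g,w\in\Pi_{n_l}$, we approximate $\tau(f,g,w)$ recursively as follows.
\begin{enumerate}
\item If $n_l<30p$, convert to Legendre coefficients and use \eqref{exactC} with $n=2n_l+2$, applying all matrices densely. This expresses $\tau$ exactly as a sum of $O(n_l)$ products of three linear forms.
\item Otherwise use \eqref{split}. Replace its first term by the sum in Lemma \ref{lem:hex}, which has $O(n_l)$ terms, and compute the $F_j$ by Lemma \ref{lem:ops}. Compute $f_k,g_k,w_k$ for $k=0,1$ by Lemma \ref{lem:ops}, truncate them to degree $n_{l+1}$, and treat the three corner terms recursively.
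\end{enumerate}
The result has the form $\sum_\iota(\mathcal B_1f)_\iota(\mathcal B_2g)_\iota(\mathcal B_3w)_\iota$, where the $\mathcal B_k$ are linear circuits and the scalar factors are absorbed in $\mathcal B_3$.

\underline{\it Cost.} A call at level $l$ has $O(n_l)$ outputs and size $O(n_lp)$. In case (1) this holds because $n_l^2\le30n_lp$. There are $3^l$ such calls, and
\[
\sum_l3^ln_l\le n_0\sum_l(9/10)^l\le10n_0 .
\]
So each $\mathcal B_k$ has $O(N)$ outputs and size $O(Np)$. In case (1), the matrices $U$ and $D$ come from a Hermitian eigenproblem of order $O(p)$. By Lemma \ref{lem:gap}, they can be found to $O(p)$ bits in $p^{O(1)}$ bit operations. The whole construction therefore costs $Np^{O(1)}$.

\underline{\it Accuracy.} Let $\eta_l$ be the largest error at level $l$ when $\|f\|_\infty,\|g\|_\infty,\|w\|_\infty\le1$. It is zero in case (1). In case (2), take the circuits of Lemma \ref{lem:ops} accurate enough that the total error is at most $2^{1-p}$, both in the hexagon term and, uniformly, in each truncated restriction. This is possible by Lemmas \ref{lem:drop} and \ref{lem:hex}. The computed restrictions then have maximum norm at most $2$. Since $\Delta$ has area $1/2$, using them changes each corner integral by at most $7\cdot2^{-p}$. Thus
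\[
\eta_l\le2\cdot2^{-p}+3\delta^2\,(8\eta_{l+1}+7\cdot2^{-p}),
\]
and $\eta_0\le3\cdot2^{-p}$ by induction.

\underline{\it Growth.} Each $\mathcal B_k$ is a tree of blocks of growth $N^{O(1)}$. A transfer between different blocks factors into a part of the first block, a chain of complete restriction blocks, and a part of the last block. The chain has length $O(\log N)$, and each member has norm at most $2$ with respect to $\|\cdot\|_\infty$. So all transfers are $N^{O(1)}$.

\underline{\it Coefficients.} By \eqref{tau}, the $k$-th Legendre coefficient of $f*g$ is $\tau(f,g,(-1)^k\phi_k)$. Let $B_1$ and $B_2$ be $\mathcal B_1$ and $\mathcal B_2$ preceded by the Jacobi-to-Chebyshev conversion. Let $B_3^T=T'(\mathcal B_3T)^T$, where the columns of $T$ are the Chebyshev coefficients of $(-1)^k\phi_k$ for $k\le n_0$, and $T'$ converts from Legendre to Jacobi coefficients. We realize these conversions by Lemma \ref{lem:jac}. The error in \eqref{factor} is then at most $N^{O(1)}2^{-p}\|\ua\|\|\ub\|$, which suffices by our choice of $p$.

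Finally, the circuits have size $N^{O(1)}$ for every $p$, since dense matrices are used when $p>n_0$. Lemma \ref{lem:round}, applied to $B_1$, $B_2$ and $B_3^T$, gives the bound on the rounding errors.
\end{proof}

Equivalently, \eqref{factor} says that $R\approx B_3^T\diag(B_1\ua)B_2$. So $R^T$ can be applied at the same cost as $R$.

\subsubsection{Multivariate case}
Because \eqref{factor} involves only $O(N)$ products, it passes to tensor products without further logarithms.

\begin{corollary}
Fix $d\ge1$. The convolution $\int_0^{x_1}\!\cdots\int_0^{x_d}f(x-t)g(t)\md t$ of two tensor-product Jacobi series of degree $N$ in each variable can be computed with error $\eps\|\ua\|\|\ub\|$ in $O(N^d\log(N/\eps))$ operations.
\end{corollary}

\begin{proof}
The bilinear map is the $d$-th tensor power of the univariate one. Use \eqref{factor} with tolerance $\eps N^{-O(d)}$, and replace each $B_k$ by $B_k^{\otimes d}$. Applied one axis at a time, this takes $O(N^{d-1})$ applications of $B_k$ or its transpose.
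\end{proof}

\subsubsection{Intervals of different lengths}
The cost does not depend on the ratio of the lengths.

\begin{corollary}
Let $0<b<1$, and let $f$ and $g$ be Jacobi series of degree $N$ on $[0,1]$ and $[0,b]$, bounded there by $1$. The three polynomial pieces of $f\star g$ can be computed with uniform error $\eps$ in $O(N\log(N/\eps))$ operations, uniformly in $b$.
\end{corollary}

\begin{proof}
Up to scaling and reflection, the pieces on $[0,b]$ and $[1,1+b]$ are convolutions \eqref{conv} of $g$ with restrictions of $f$. The piece on $[b,1]$ has degree at most $N$, so it equals its Legendre projection of degree $N$.

Split $f$ at $b$. The left part contributes a reflected convolution \eqref{conv} on $[b,2b]$ and zero beyond. The right part contributes a convolution \eqref{conv} on an interval of length $1-b$, whose kernel is $g$ cut off or extended by zero. By the symmetry of $\tau$, its projection is unchanged when this kernel is replaced by its Legendre projection of degree $2N+1$. It remains to project polynomials supported on subintervals. This is an exact quadrature followed by a transposed evaluation, which is fast by Lemma \ref{lem:ops}.
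\end{proof}

\section{Convolution matrices}\label{sec:mat}

For a finite complex measure $k$ on $[0,1]$, let $(V[k]v)(x)=\int_{[0,x]}v(x-t)\md k(t)$. A function is identified with the measure of which it is the density. Matrices and transposes refer to the basis $\phi_j$ unless stated otherwise. By an $n\times n$ \emph{convolution matrix} $A$ we mean the matrix of either of the following operators on $\Pi_{n-1}$.
\begin{itemize}
\item[(G)] The Legendre--Galerkin compression of $K=V[k_+]+V[k_-]^T$.
\item[(T)] The operator $\mu I+S_nV[f]$, where $\mu\in\mathbb C$, $f\in\Pi_{2n}$, and $S_n$ truncates a Jacobi series to its first $n$ terms.
\end{itemize}
Type (G) covers Volterra and Fredholm equations of the first and second kind with any integrable difference kernel, as well as delay terms. The identity is an atom at $0$. Since
\begin{equation}\label{entries}
\int_0^1(V[k]\phi_l)\,\phi_j\md x=(-1)^j\int(\phi_l*\phi_j)(1-t)\md k(t),
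\end{equation}
the matrix depends only on the $4n$ moments $\int\phi_j\md k_\pm$ with $j<2n$. We take these as the data, and so may replace $k_\pm$ by polynomials of degree less than $2n$. In Jacobi coordinates, type (T) is $\mu I$ plus the leading section of $R$, which is the system solved in \cite{XL}. For both types, Theorem \ref{thm:main} applies $A$ and $A^*$ in $O(n\log(n/\eps))$ operations.

Let $J_n$ be the compression of $J$ to $\Pi_{n-1}$, and write $[X,Y]=XY-YX$. The next lemma restates the recurrences of \cite{HT,XL} as a displacement equation. Such equations for other Legendre integrals appear in \cite{Olv}.

\begin{lemma}\label{lem:disp}
For a convolution matrix $A$, we have $[J_n,A]=G_1G_2^*$, where $G_1$ and $G_2$ have at most five columns. They can be computed with a bounded number of changes of basis and products with $A$ and $A^*$. The rank of $[H_n,A]$ is at most $4$ for type {\rm(G)} and at most $7$ for type {\rm(T)}.
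\end{lemma}

\begin{proof}
The operator $V[k_+]$ commutes with $J$, and $V[k_-]^T$ commutes with $J^T=E-J$. So $[J,K]=[E,V[k_-]^T]$ vanishes outside row and column $0$. Since $J$ is tridiagonal, passing to finite sections changes the commutator only in row and column $n-1$. Thus, for type (G), $[J_n,A]$ is supported on two rows and two columns. By \eqref{H}, so is $[H_n,A]$.

For type (T), recall that the Jacobi polynomial of degree $j$ is a combination of the derivatives of those of degrees $j-1$, $j$ and $j+1$. So, in Jacobi coordinates, $J$ is tridiagonal apart from row $0$. Let $J_n'$ be the restriction of $S_nJ$ to $\Pi_{n-1}$. Since $J$ commutes with $V[f]$, the Jacobi-basis matrix of $[J_n',A]$ vanishes outside rows $0$ and $n-1$ and column $n-1$. Also $J_n'-J_n=\xi_n(S_n\phi_n)\phi_{n-1}^*$ has rank at most one. Hence $[J_n,A]$ has rank at most $5$, and \eqref{H} adds at most $2$.

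In both cases, the required rows and columns are found by applying the commutator or its adjoint to unit vectors.
\end{proof}

\subsection{Numerical rank}

In the Legendre basis itself, there is no general low-rank property.

\begin{proposition}\label{prop:full}
There is a constant $c>0$ with the following property. For every $m\ge2$ and $n=2m$, some polynomial Volterra kernel has a Legendre--Galerkin matrix $A$ with $\|A\|\le1$ whose block $(A_{jl})_{m\le j<n,\ 0\le l<m}$ has at least $cn$ singular values exceeding $c$.
\end{proposition}

\begin{proof}
Let $X_t$ be this block when $k_+$ is the unit mass at $t$ and $k_-=0$. The operator is a shift, so $\|A\|\le1$. By \eqref{entries}, a polynomial kernel gives the same $A$. The function $\phi_l\star\phi_j$ is even or odd about $1$, so $\|\phi_l\circledast\phi_j\|^2=2\|\phi_l*\phi_j\|^2$. Equations \eqref{entries}, \eqref{chi}, \eqref{chihat} and Parseval's identity give, for the Frobenius norm,
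\begin{equation}\label{frob}
\int_0^1\|X_t\|_F^2\md t=2\sum_{\omega\in\Omega}\omega^{-4}\sum_{l<m}q_l(1/\omega)^2\sum_{m\le j<n}q_j(1/\omega)^2 .
\end{equation}

Let $0<\lambda\le1/(8n)$, so that $s_k=2(2k+1)\lambda\le1$ for $k\le n$. By \eqref{lommel},
\[
W_k:=u_k^2+u_{k-1}^2-s_ku_ku_{k-1}=u_{k+1}^2+u_k^2-s_ku_{k+1}u_k\ge|u_{k+1}u_k| .
\]
Hence $W_{k+1}=W_k-4\lambda u_{k+1}u_k\ge(1-4\lambda)W_k$. Since $W_0\ge1$, we get $W_k\ge1/2$, and so $u_k^2+u_{k-1}^2\ge1/3$, for $k\le n$.

Both inner sums in \eqref{frob} are therefore at least a constant times $n^2$ when $\omega\ge8n$. Summing over these $\omega$ shows that $\|X_t\|_F^2\ge c'm$ for some $t$, with $c'>0$ absolute. The $m$ singular values of $X_t$ are at most $1$, so at least $c'm/2$ of them have square at least $c'/2$.
\end{proof}

The Lommel transform removes this obstruction for all kernels at once, as the discrete Fourier transform does for Toeplitz matrices \cite{MRT}.

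\begin{theorem}\label{thm:rank}
Let $A$ be an $n\times n$ convolution matrix, and let $r=4$ for type {\rm(G)} and $r=7$ for type {\rm(T)}. Every block $X$ of $UAU^*$ that lies strictly above or strictly below the diagonal has singular values
\[
\sigma_{rk+1}(X)\le4\exp\Big(-\frac{\pi^2k}{4\log(2n+2)}\Big)\|A\|,\qquad k\ge0 .
\]
In particular, $X$ is within $\eps\|A\|$ of a matrix of rank $O(\log n\log(1/\eps))$.
\end{theorem}

\begin{proof}
We use the following bound of Beckermann and Townsend \cite[Theorem 2.1 and \S4]{BT}. Let $\Lambda'$ and $\Lambda''$ be Hermitian, with spectra in disjoint intervals $[a,b]$ and $[c,d]$, and let $\Lambda'X-X\Lambda''$ have rank at most $r$. Then
\[
\sigma_{rk+1}(X)\le4e^{-\pi^2k/\log(16\gamma)}\|X\|,\qquad\gamma=\frac{|c-a|\,|d-b|}{|c-b|\,|d-a|} .
\]
By Lemma \ref{lem:disp}, $[\Lambda,UAU^*]$ has rank at most $r$. So the hypothesis holds with the intervals $[-1,\lambda_j]$ and $[\lambda_{j+1},1]$ for some $j$. Lemma \ref{lem:gap} gives $\gamma\le2/(\lambda_{j+1}-\lambda_j)\le(n+1)^4$.
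\end{proof}

\subsection{Convolution equations}

We now reduce inversion to Theorem \ref{thm:main}. For $g\in\Pi_n$, let $L[g]=g(0)I+V[g']$. This operator commutes with $J$ and maps $1$ to $g$. By \eqref{markov} and the bound $|g(0)|\le(n+1)\|g\|$,
\begin{equation}\label{Lnorm}
\|L[g]\|\le2(n+1)^2\|g\| .
\end{equation}
The following representation is of the Gohberg--Semencul type, known for integral operators from \cite{KLM,Sak}.

\begin{lemma}\label{lem:rec}
If $Y$ is a bounded operator on $L^2(0,1)$ and $JY+YJ^*=\sum_{j=1}^sg_jh_j^*$ with polynomials $g_j$ and $h_j$, then $Y=\sum_{j=1}^sL[g_j]L[h_j]^*$.
\end{lemma}

\begin{proof}
We have $JL[g]L[h]^*+L[g]L[h]^*J^*=L[g]EL[h]^*=gh^*$. So the difference $Z$ of the two sides satisfies $JZ+ZJ^*=0$. Let $v$ and $w$ be smooth on $[0,\infty)$ and vanish on $[1,\infty)$. Then $J^*v'=-v$ and $J^*w'=-w$, whence $\langle Zv',w\rangle+\langle Zv,w'\rangle=0$. Applied to translates, this shows that $\langle Zv(\cdot+t),w(\cdot+t)\rangle$ is constant for $t\ge0$. It vanishes at $t=1$, and $Z=0$ by density.
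\end{proof}

We compute such a representation of the inverse by continuation, following an approach used for Toeplitz-like matrices \cite[Ch.~6]{Pan}. The data are normalized so that the total variations of $k_+$ and $k_-$ sum to at most $1$ for type (G), and $|\mu|+\|f\|_\infty\le1$ for type (T).

\begin{theorem}\label{thm:solve}
Let $A$ be an invertible $n\times n$ convolution matrix with normalized data, and let a bound $\kappa\ge\max(2,\|A^{-1}\|)$ be given. Let $0<\eps\le1/2$ and $p=\lceil\log_2(n\kappa/\eps)\rceil$. After $O(np^3)$ operations that depend on $A$, each vector $A^{-1}\ub$ can be computed with error at most $\eps\|\ub\|$ in $O(np)$ operations. All numbers have $O(p)$ bits. The total cost, including the construction of the circuits, is $np^{O(1)}$ bit operations.
\end{theorem}

\begin{proof}
We have $\|A\|\le n^{O(1)}$. After scaling $A$, and changing $\kappa$ and $\eps$ by factors $n^{O(1)}$, we may assume $\|A\|\le1$. For $0\le t\le1$, let $M_t=tI+A^*A$ and $Y_t=M_t^{-1}$. Then $\|M_t\|\le2$ and $\|Y_t\|\le(t+\kappa^{-2})^{-1}$.

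\underline{\it Representation.} Since $J_n+J_n^*=E$, we have $[J_n,A^*]=[J_n,A]^*+[E,A^*]$. By Lemma \ref{lem:disp} and the product rule, $[J_n,M_t]=Z_1Z_2^*$, where $Z_1$ and $Z_2$ have at most $12$ columns and do not depend on $t$. They have norm $n^{O(1)}$ and can be computed to $O(p)$ bits in $O(np)$ operations. Extend $Y_t$ by zero on the orthogonal complement of $\Pi_{n-1}$. From \eqref{J} and $[J_n,Y_t]=-Y_t[J_n,M_t]Y_t$, we obtain
\[
JY_t+Y_tJ^*=-(Y_tZ_1)(Y_tZ_2)^*+(Y_t\phi_0)\phi_0^*+\xi_n\big(\phi_n(Y_t\phi_{n-1})^*+(Y_t\phi_{n-1})\phi_n^*\big).
\]
By Lemma \ref{lem:rec}, $Y_t$ is a sum of at most $15$ products $L[g]L[h]^*$ with $g,h\in\Pi_n$. These are determined by the vectors $Y_tz$, where $z$ ranges over the set $\mathcal Z$ consisting of $\phi_0$, $\phi_{n-1}$ and the columns of $Z_1$ and $Z_2$.

Suppose these vectors are known to within $\eta\le1$. Let $\widetilde Y_t$ be the compression to $\Pi_{n-1}$ of the same sum formed from the approximations. By \eqref{Lnorm}, $\|\widetilde Y_t-Y_t\|\le(n\kappa)^{C_1}\eta$ for a constant $C_1$. We fix $\eta=\eps(n\kappa)^{-C_1}/8$, so that
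\begin{equation}\label{Ytilde}
\|\widetilde Y_t-Y_t\|\le\eps/8 .
\end{equation}
A Legendre series is differentiated in $O(n)$ operations. So, by Theorem \ref{thm:main}, $\widetilde Y_t$ and $M_t$ can be applied to a vector $v$ with error $2^{-C_2p}\|v\|$, for any fixed $C_2$, in $O(np)$ operations on numbers of $O(p)$ bits.

\underline{\it Continuation.} Let $t$ run through $1,\frac12,\frac14,\dots$ until $t\le\kappa^{-2}$, and then take $t=0$. For consecutive values $t>t'$,
\[
\|I-Y_tM_{t'}\|=(t-t')\|Y_t\|\le\tfrac12 .
\]
By \eqref{Ytilde}, $\|I-\widetilde Y_tM_{t'}\|\le3/4$. For each $z\in\mathcal Z$, start from $v=0$ and iterate
\[
v\leftarrow v+\widetilde Y_t(z-M_{t'}v).
\]
If each step is performed with error at most $\eta/8$, then after $k$ steps
\[
\|v-Y_{t'}z\|\le(3/4)^k\|Y_{t'}z\|+\eta/2 .
\]
In particular, the iterates remain bounded by $(n\kappa)^{O(1)}$, so a fixed $C_2$ achieves the assumed accuracy in every step. After $O(p)$ steps the error is at most $\eta$, and we have $\widetilde Y_{t'}$. Errors therefore do not accumulate from one value of $t$ to the next. The first value $t'=1$ is treated in the same way, with $I/2$ in place of $\widetilde Y_t$, because $\|I-M_1/2\|\le1/2$.

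There are $O(p)$ values of $t$, each requiring $O(p)$ steps of cost $O(np)$. Finally, $A^{-1}\ub=Y_0A^*\ub$, and \eqref{Ytilde} shows that the computed $\widetilde Y_0A^*\ub$ has the required accuracy.
\end{proof}

By Lemma \ref{lem:jac}, Theorem \ref{thm:solve} holds equally when the vectors and the bound $\kappa$ refer to Jacobi coordinates.

\section{Closing remarks}\label{sec:close}

Convolution matrices in Jacobi bases share the main computational properties of Toeplitz matrices. They are described by $O(n)$ numbers, a fixed transform exposes their low-rank structure, and they can be applied and inverted in quasi-linear time with logarithmic working precision.

These are complexity results, and we have not reported an implementation. The stability proved here is normwise. We have not optimized the exponent $C$ in Theorem \ref{thm:main} or the constants in Lemma \ref{lem:hex}, which are large. Larger corners and a sharper filter should reduce them, and the degree at which the method overtakes the recurrences of \cite{HT,XL} has to be found by experiment. At moderate degrees, formula \eqref{exact} together with a fast method for applying $U$ may be the better choice. It would also be interesting to remove the two extra logarithms in Theorem \ref{thm:solve}, and to extend \eqref{split} to polynomials on simplices and balls.

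\begin{thebibliography}{99}

\bibitem{AR}
B.~K. Alpert and V.~Rokhlin, \emph{A fast algorithm for the evaluation of Legendre expansions}, SIAM J. Sci. Statist. Comput. \textbf{12} (1991), 158--179.

\bibitem{BT}
B.~Beckermann and A.~Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 1227--1248.

\bibitem{BSS}
A.~Bostan, B.~Salvy, and \'E.~Schost, \emph{Power series composition and change of basis}, Proc. ISSAC 2008, arXiv:0804.2337.

\bibitem{Boyd}
J.~P. Boyd, \emph{A proof, based on the Euler sum acceleration, of the recovery of an exponential (geometric) rate of convergence for the Fourier series of a function with Gibbs phenomenon}, arXiv:1003.5263.

\bibitem{CX}
X.~Chen and K.~Xu, \emph{Fast spectral methods for Volterra integral equations}, arXiv:2610.20206.

\bibitem{CF}
R.~Crandall and B.~Fagin, \emph{Discrete weighted transforms and large-integer arithmetic}, Math. Comp. \textbf{62} (1994), 305--324.

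\bibitem{DZGS}
X.~Dong, D.~Zgid, E.~Gull, and H.~U.~R. Strand, \emph{Legendre-spectral Dyson equation solver with super-exponential convergence}, J. Chem. Phys. \textbf{152} (2020), 134107.

\bibitem{DR}
A.~Dutt and V.~Rokhlin, \emph{Fast Fourier transforms for nonequispaced data}, SIAM J. Sci. Comput. \textbf{14} (1993), 1368--1393.

\bibitem{GO}
T.~S. Gutleb and S.~Olver, \emph{A sparse spectral method for Volterra integral equations using orthogonal polynomials on the triangle}, SIAM J. Numer. Anal. \textbf{58} (2020), 1993--2018.

\bibitem{Hack}
W.~Hackbusch, \emph{Convolution of $hp$-functions on locally refined grids}, IMA J. Numer. Anal. \textbf{29} (2009), 960--985.

\bibitem{Hale}
N.~Hale, \emph{An ultraspherical spectral method for linear Fredholm and Volterra integro-differential equations of convolution type}, IMA J. Numer. Anal. \textbf{39} (2019), 1727--1746.

\bibitem{HT}
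N.~Hale and A.~Townsend, \emph{An algorithm for the convolution of Legendre series}, SIAM J. Sci. Comput. \textbf{36} (2014), A1207--A1220.

\bibitem{Ismail}
M.~E.~H. Ismail, \emph{Classical and quantum orthogonal polynomials in one variable}, Cambridge University Press, 2009.

\bibitem{KLM}
T.~Kailath, L.~Ljung, and M.~Morf, \emph{Generalized Krein--Levinson equations for efficient calculation of Fredholm resolvents of nondisplacement kernels}, Topics in Functional Analysis, Academic Press, 1978, pp.~169--184.

\bibitem{Kei}
J.~Keiner, \emph{Fast polynomial transforms}, Dissertation, Universit\"at zu L\"ubeck, 2009.

\bibitem{LX}
A.~F. Loureiro and K.~Xu, \emph{Volterra-type convolution of classical polynomials}, arXiv:1804.10144.

\bibitem{MRT}
P.-G. Martinsson, V.~Rokhlin, and M.~Tygert, \emph{A fast algorithm for the inversion of general Toeplitz matrices}, Comput. Math. Appl. \textbf{50} (2005), 741--752.

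\bibitem{DLMF}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Olv}
S.~Olver, \emph{Newtonian potentials of Legendre polynomials on rectangles have displacement structure}, arXiv:2506.03003.

\bibitem{Pan}
V.~Y. Pan, \emph{Structured matrices and polynomials: unified superfast algorithms}, Birkh\"auser, 2001.

\bibitem{Sak}
L.~A. Sakhnovich, \emph{Equations with a difference kernel on a finite interval}, Russian Math. Surveys \textbf{35} (1980), no.~4, 81--152.

\bibitem{TSM}
K.~Tanaka, M.~Sugihara, and K.~Murota, \emph{Complex-analytic approach to the sinc-Gauss sampling formula}, Japan J. Indust. Appl. Math. \textbf{25} (2008), 209--231.

\bibitem{Tre}
L.~N. Trefethen, \emph{Approximation theory and approximation practice}, SIAM, 2013.

\bibitem{Tyg}
M.~Tygert, \emph{Recurrence relations and fast algorithms}, arXiv:cs/0609081.

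\bibitem{XAW}
K.~Xu, A.~P. Austin, and K.~Wei, \emph{A fast algorithm for the convolution of functions with compact support using Fourier extensions}, SIAM J. Sci. Comput. \textbf{39} (2017), A3089--A3106.

\bibitem{XL}
K.~Xu and A.~F. Loureiro, \emph{Spectral approximation of convolution operator}, arXiv:1804.08762.

\end{thebibliography}
\end{document}
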